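\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Stable Base Loci and Movable Curves]{Failure of Duality between Stable Base Loci and Movable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we answer a question of Payne in the negative. The cone of divisors whose stable base locus has dimension less than $k$ need not be dual to the cone of curves that sweep out $k$-dimensional subvarieties on small modifications. The duality already fails for a blow-up of $\PP^3$ at eleven points. For every $n\geq 3$ and every $1<k<n$, it fails for a smooth rational $n$-fold with a big, simple normal crossings anticanonical divisor, and for a suitable blow-up of any irregular $n$-fold.
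\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a subvariety is swept out by curves on which a divisor has negative degree, then it lies in the stable base locus of that divisor. Two fundamental theorems provide partial converses. Let $X$ be a smooth, complex, projective variety of dimension $n$, and let $\Amp^k(X)$ be the closed cone spanned by the divisors whose stable base locus has dimension less than $k$. Kleiman \cite{kleiman} proved that $\Amp^1(X)$ is dual to the cone of all curves. Boucksom, Demailly, P\u{a}un and Peternell \cite{bdpp} proved that $\Amp^n(X)$ is dual to the cone of curves that sweep out $X$. Debarre and Lazarsfeld asked for a similar description of the intermediate cones (see \cite{payne}). These include the cone of movable divisors $\Amp^{n-1}(X)$.
\smallskip

Payne \cite{payne} showed by a toric example that curves on $X$ itself do not suffice. He therefore allowed curves on all $\QQ$-factorial small modifications $X\dashrightarrow X^\dagger$. Let $\Mov_k(X)$ be the closed cone spanned by those curves that sweep out the birational transform of a $k$-dimensional subvariety of $X$. Payne proved that
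\begin{equation}\label{duality}
\Amp^k(X)=\Mov_k(X)^\vee
\end{equation}
for complete $\QQ$-factorial toric varieties, and asked whether the equality holds in general. Choi \cite{choi} proved it for varieties of Fano type and for Mori dream spaces. The latter case is studied further in \cite{bdps}. For arbitrary $X$, Lehmann \cite{lehmann} characterized movable divisors by intersection numbers on higher birational models. We are not aware of an earlier counterexample to (\ref{duality}).
\smallskip

In this paper, we show that (\ref{duality}) fails for every pair $(n,k)$ with $1<k<n$. The simplest example is the blow-up $X$ of $\PP^3$ at eleven very general points of a smooth plane cubic $\Gamma$. Let $Q$ be the class of cubic surfaces through ten of the points. The exceptional divisor over the eleventh point lies in the stable base locus of every class near $Q$. Nevertheless, $Q$ has non-negative degree on every curve that sweeps out a surface, on every small modification where this degree is defined. Theorem \ref{chambers} decomposes a three-dimensional cone of divisors on $X$ into four chambers, and Theorem \ref{threefold} shows that one whole chamber lies in $\Mov_2(X)^\vee$ and outside $\Amp^2(X)$.
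\smallskip

Theorem \ref{rational} gives smooth rational counterexamples for all $1<k<n$. In these examples, and in the one above, the duality is not restored by admitting modifications that are non-projective or not $\QQ$-factorial. The varieties are also close to being of Fano type. Each carries a big, simple normal crossings divisor $\Delta$ with $K_X+\Delta\sim 0$. By contrast, (\ref{duality}) holds when there is a Kawamata log terminal pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef (Proposition \ref{klt}). Hence that hypothesis cannot be weakened to log canonical. Finally, Theorem \ref{irregular} shows that every smooth projective variety of dimension at least three with a non-zero holomorphic one-form has a blow-up on which (\ref{duality}) fails.
\smallskip

In all the examples, the divisor is negative on a single curve $\Gamma$, and its multiplicity along $\Gamma$ forces a larger subvariety into the base locus. On a Mori dream space, one would flip $\Gamma$ and then see negative curves on the larger subvariety. The main point is to prove that no small modification at all can remove $\Gamma$. For the rational examples, we use a $\CC^*$-action to reduce this to a statement about a surface. The surface is the plane blown up at points of a cubic curve, as in the classical examples of Zariski \cite{zariski} and Hironaka \cite[Example V.5.7.3]{hartshorne}.
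\smallskip

The paper is arranged as follows. In \S\ref{prelim}, we define the cones and give a criterion for the failure of (\ref{duality}). In \S\ref{action}, we study small modifications of varieties with a $\CC^*$-action. We treat the blow-up of $\PP^3$ in \S\ref{sec-three}, rational varieties of any dimension in \S\ref{sec-rational}, and irregular varieties in \S\ref{sec-irregular}.

\section{Definitions and preliminary lemmas}\label{prelim}

In this section, we compare intersection numbers on a variety with those on its small modifications. Varieties are irreducible and defined over $\CC$, and $X$ is always smooth and projective.

\begin{notation}
The stable base locus of a $\QQ$-divisor $D$ is denoted by $\BB(D)$. The restricted base locus $\BB_-(D)$ is the union of the loci $\BB(D+A)$ over all ample $\QQ$-divisors $A$. It depends only on the numerical class of $D$, is empty exactly when $D$ is nef, and satisfies $\BB_-(D_1+D_2)\subset \BB_-(D_1)\cup\BB_-(D_2)$ (see \cite{elmnp}). Let $\Amp^k(X)\subset N^1(X)_{\mathbb R}$ be the closure of the set of classes of $\QQ$-divisors $D$ with $\dim \BB(D)<k$. It is a convex cone.
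\end{notation}

\begin{definition}
A \emph{small modification} of $X$ is a birational map $f:X\dashrightarrow X^\dagger$ to a normal, complete variety that is an isomorphism in codimension one. We write $D^\dagger$ for the birational transform of a divisor $D$.

Let $V\subset X$ be a $k$-dimensional subvariety such that $f$ is defined at the generic point of $V$ and maps $V$ birationally onto a subvariety $V^\dagger$. If an irreducible family of irreducible curves sweeps out a dense subset of $V^\dagger$, we call its members $C^\dagger$ \emph{$k$-movable}. Let $\Mov_k(X)\subset N_1(X)_{\mathbb R}$ be the closed convex cone spanned by the functionals
$$D\mapsto D^\dagger\cdot C^\dagger,$$
where $X^\dagger$ runs over the $\QQ$-factorial small modifications of $X$ and $C^\dagger$ runs over the $k$-movable curves on $X^\dagger$.
\end{definition}

A general member of such a family has the form $f_*C$, where $C\subset V$ is an irreducible curve that meets the domain of definition of $f$. We can choose $C$ so that it is not contained in a given proper closed subset of $V$. If $\dim\BB(D)<k$, we may therefore assume that $C\not\subset \BB(D)$, and then $D^\dagger\cdot C^\dagger\geq 0$. Thus $\Amp^k(X)\subset \Mov_k(X)^\vee$, and Payne's question concerns the reverse inclusion.

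\begin{definition}
Given a small modification $f$, let $W$ be the normalization of its graph, with projections $p:W\to X$ and $q:W\to X^\dagger$. We say that $f$ \emph{collapses} an irreducible curve $\Gamma\subset X$ if $q$ contracts some irreducible curve that $p$ maps onto $\Gamma$.
\end{definition}

If $f$ is an isomorphism near the generic point of $\Gamma$, then $f$ does not collapse $\Gamma$.

\begin{lemma}\label{negativity}
Let $f:X\dashrightarrow X^\dagger$ be a small modification and let $D$ be a $\QQ$-divisor such that $D^\dagger$ is $\QQ$-Cartier. Suppose that $f$ collapses no curve on which $D$ has negative degree. Then $q^*D^\dagger-p^*D$ is effective, and
$$D^\dagger\cdot f_*C\ \geq\ D\cdot C$$
for every irreducible curve $C$ that meets the domain of definition of $f$.
\end{lemma}

\begin{proof}
Set $F=q^*D^\dagger-p^*D$. Since $f$ is small, $p_*F=0$ and $q_*F=0$. If $q$ contracts an irreducible curve $B$, then $-F\cdot B=D\cdot p_*B\geq 0$ by hypothesis. The negativity lemma \cite[Lemma 3.39]{km} says that a $\QQ$-Cartier divisor $F$ is effective if $-F$ is $q$-nef and $q_*F$ is effective. Hence $F\geq 0$.

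The morphism $p$ is an isomorphism over the domain of definition of $f$, and $F$ is zero there. Therefore, the strict transform $\tilde C\subset W$ of $C$ is not contained in the support of $F$. We conclude that $D^\dagger\cdot f_*C-D\cdot C=F\cdot\tilde C\geq 0$.
\end{proof}

If $D$ is numerically trivial, then the lemma applies to both $D$ and $-D$ and gives
\begin{equation}\label{trivial}
q^*D^\dagger=p^*D.
\end{equation}
In particular, the functionals that span $\Mov_k(X)$ are well defined on numerical classes.

\begin{lemma}\label{multiplicity}
Let $\Gamma$ be a smooth curve in a smooth projective variety $Y$. Let $c>0$ be such that the conormal bundle $N^*$ of $\Gamma$ is a subsheaf of a direct sum of line bundles of degree at most $c$. Then every effective $\QQ$-divisor $Z$ on $Y$ satisfies
$$\mult_\Gamma Z\ \geq\ -\frac{Z\cdot\Gamma}{c}.$$
\end{lemma}

\begin{proof}
We may assume that $Z$ is integral. Let $\mu=\mult_\Gamma Z$. The leading term of the equation of $Z$ is a non-zero section of $\OO_\Gamma(Z)\otimes\operatorname{Sym}^\mu N^*$. This bundle is a subsheaf of a direct sum of line bundles of degree at most $Z\cdot\Gamma+\mu c$. Hence $Z\cdot\Gamma+\mu c\geq 0$.
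\end{proof}

Such a constant $c$ always exists, because some twist of the normal bundle is globally generated. We can now state the construction that is common to all our examples.

\begin{proposition}\label{criterion}
Let $Y$ be a smooth projective $n$-fold and let $1<k<n$. Let $L$ be a divisor on $Y$ that has negative degree on exactly one irreducible curve $\Gamma$, and assume that $\Gamma$ is smooth. Let $\Lambda\subset Y$ be a smooth subvariety of codimension $k+1$ that meets $\Gamma$ and does not contain it. Let $\beta:X\to Y$ be the blow-up along $\Lambda$ and set $D=\beta^*L$.
\begin{enumerate}
\item There is a subvariety $V\cong\PP^k$ of $X$ that lies in $\BB(D')$ for every $\QQ$-divisor $D'$ whose class is sufficiently close to that of $D$. In particular, $D\notin\Amp^k(X)$.
\smallskip

\item Let $f:X\dashrightarrow X^\dagger$ be a small modification that does not collapse the strict transform of $\Gamma$. If $D^\dagger$ is $\QQ$-Cartier, then $D^\dagger\cdot C^\dagger\geq 0$ for every $k$-movable curve $C^\dagger$.
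\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the exceptional divisor. Choose $x\in\Lambda\cap\Gamma$ and set $V=\beta^{-1}(x)$. Write $D'=\beta^*L'-\epsilon G$. An effective $\QQ$-divisor equivalent to $D'$ has the form $\beta^*Z-\epsilon G$, where $Z$ is effective and equivalent to $L'$. Since $G$ is smooth, Lemma \ref{multiplicity} gives
$$\mult_V(\beta^*Z-\epsilon G)\ \geq\ \mult_xZ-\epsilon\ \geq\ -\frac{L'\cdot\Gamma}{c}-\epsilon.$$
The right hand side is positive when $D'$ is close to $D$. This proves (1).

The only irreducible curve on which $D$ has negative degree is the strict transform of $\Gamma$. Since $k\geq 2$, we may assume that $C^\dagger=f_*C$ for a different curve $C$. By Lemma \ref{negativity}, $D^\dagger\cdot C^\dagger\geq D\cdot C\geq 0$.
\end{proof}

\begin{remark}\label{open}
Suppose that $D\in\Mov_k(X)^\vee\setminus\Amp^k(X)$. Then the same holds for $D+A$ whenever $A$ is a sufficiently small ample class. Hence the two cones differ by a set with non-empty interior.
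\end{remark}

For comparison, we record a positive result. The proof is the minimal model argument used by Choi \cite{choi} for varieties of Fano type.

\begin{proposition}\label{klt}
Suppose that there is a $\QQ$-divisor $\Delta\geq0$ such that $(X,\Delta)$ is Kawamata log terminal and $-(K_X+\Delta)$ is nef. Then $\Amp^k(X)=\Mov_k(X)^\vee$ for every $k$.
\end{proposition}

\begin{proof}
Let $D$ be a class outside $\Amp^k(X)$. If $D$ is not pseudoeffective, then it is negative on a family of curves covering $X$ by \cite{bdpp}. A suitable subfamily sweeps out a $k$-dimensional subvariety.

Otherwise, choose a small ample class $A$ such that $D'=D+A$ is a big $\QQ$-divisor outside $\Amp^k(X)$. Then $k<n$, and $\BB(D')$ has a component $V$ of dimension at least $k$. Write $D'\sim_\QQ A'+Z$ with $A'$ ample and $Z$ effective. For small rational $\epsilon>0$,
$$\epsilon D'\sim_\QQ K_X+\Delta+\epsilon Z+(\epsilon A'-K_X-\Delta)$$
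is the log canonical class of a Kawamata log terminal pair with big boundary. By \cite{bchm}, there is a finite sequence of $D'$-negative flips and divisorial contractions after which $D'$ becomes semiample. These steps preserve the sections of sufficiently divisible multiples of $D'$. Hence some step is not an isomorphism at the generic point of $V$.

Consider the first step that is divisorial or is not an isomorphism at the generic point of $V$. Its source $X^\dagger$ is a $\QQ$-factorial small modification of $X$. Its exceptional locus has a component of dimension at least $k$ that is the birational transform of a subvariety of $X$. This component is covered by contracted curves, so there is a $k$-movable curve $C^\dagger$ with $(D')^\dagger\cdot C^\dagger<0$. Since $A^\dagger\cdot C^\dagger\geq 0$, we obtain $D^\dagger\cdot C^\dagger<0$.
\end{proof}

\section{Small modifications of varieties with a $\CC^*$-action}\label{action}

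In this section, we give a condition under which a curve survives on every small modification. We begin with two lemmas.

\begin{notation}\label{surface}
Let $\Gamma\subset\PP^2$ be a smooth cubic. Let $p_1,\dots,p_{11}$ be points of $\Gamma$ such that $\OO_\Gamma(1),\OO_\Gamma(p_1),\dots,\OO_\Gamma(p_{11})$ are linearly independent over $\mathbb Z$ in $\Pic(\Gamma)$. This holds for very general points. Let $S$ be the blow-up of $\PP^2$ at these points. Let $\ell$ be the pull-back of the class of a line and let $e_i$ be the exceptional curves. We denote every strict transform of $\Gamma$ again by $\Gamma$.
\end{notation}

\begin{lemma}\label{functions}
A rational function on $S$ that is regular at every point of $\Gamma$ is constant.
\end{lemma}

\begin{proof}
By the choice of the points, the restriction map $\Pic(S)\to\Pic(\Gamma)$ is injective. The polar divisor of the function is disjoint from $\Gamma$, so it is linearly equivalent to zero. Being effective, it is zero.
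\end{proof}

\begin{lemma}\label{equivariant}
Let $f:X\dashrightarrow X^\dagger$ be a small modification. An algebraic action of $\CC$ or $\CC^*$ on $X$ induces an algebraic action on $X^\dagger$ for which $f$ is equivariant. In particular, the open subset of $X$ where $f$ is a local isomorphism is invariant.
\end{lemma}

\begin{proof}
The vector field of the action is defined on $X^\dagger$ away from a subset of codimension two. Since $X^\dagger$ is normal, it extends to a derivation of $\OO_{X^\dagger}$. A vector field on a compact complex space integrates to a holomorphic action of $\CC$ \cite{kaup}. For small times, this action agrees with the given one on a non-empty open set. By the identity principle, it extends the rational action induced by $f$. In the multiplicative case, it therefore factors through $\CC^*$. Finally, a rational map from a normal variety to a complete variety that extends holomorphically is a morphism, by Zariski's Main Theorem applied to its graph.
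\end{proof}

\begin{proposition}\label{survive}
Let $\CC^*$ act on $X$, and assume the following.
\begin{enumerate}
\item There is an invariant open subset $X^+\subset X$ that is isomorphic to the total space of a vector bundle on $S$, with $\CC^*$ acting by scalar multiplication.
\smallskip

\item Every prime divisor contained in $X\setminus X^+$ dominates $S$ under the induced rational map $X\dashrightarrow S$.
\end{enumerate}
Identify $S$ with the zero section. If a small modification $f:X\dashrightarrow X^\dagger$ is an isomorphism near the generic point of $S$, then it is an isomorphism near the generic point of $\Gamma$.
\end{proposition}

\begin{proof}
Let $K=\CC(S)$ and let $S^\dagger\subset X^\dagger$ be the birational transform of $S$. By Lemma \ref{equivariant}, $\CC^*$ acts on $X^\dagger$ and fixes $S^\dagger$ pointwise. Let $z=(z_1,\dots,z_r)$ be linear coordinates on the fibers of $X^+$ over a neighborhood of the generic point of $\Gamma$. We give each $z_i$ degree one.
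\smallskip

\noindent $\bullet$ The surface $S^\dagger$ is normal. By Sumihiro's Theorem \cite{sumihiro}, a normal variety with a torus action is covered by invariant affine open sets. Let $\Spec R$ be such an open subset of $X^\dagger$ that meets $S^\dagger$. The graded ring $R$ is contained in the local ring at the generic point of $S^\dagger$. By hypothesis, this local ring is $K[z]_{(z)}$. Its homogeneous elements are homogeneous polynomials in $z$, as one sees from their Taylor expansions. Hence
$$R=\bigoplus_{j\geq 0}R_j\ \subset\ K[z],$$
and the ideal of $S^\dagger$ is $\bigoplus_{j>0}R_j$. The coordinate ring of $S^\dagger\cap\Spec R$ is therefore $R_0=R\cap K$. It has fraction field $K$, and it is normal because $R$ is normal.
\smallskip

\noindent $\bullet$ Every curve on $S^\dagger$ is the transform of a curve on $S$. Let $\OO\subset K$ be the local ring of an irreducible curve on $S^\dagger$, and choose $\Spec R$ so that it meets this curve. The ring $R'=R\otimes_{R_0}\OO$ is a graded localization of $R$ with degree zero part $\OO$. A uniformizer of $\OO$ is not a unit of $R'$, so it lies in a height one prime of $R'$. This prime defines a prime divisor on $X^\dagger$. Since $f$ is small, it also defines a prime divisor on $X$. The valuation of this divisor is non-negative on $\OO$ and positive on the uniformizer. In particular, the divisor does not dominate $S$. By (2), it meets $X^+$. Hence it is the closure of the inverse image of a curve $B\subset S$, and $\OO=\OO_{S,B}$.
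\smallskip

\noindent $\bullet$ The curve $\Gamma$ has a transform on $S^\dagger$. The surface $S^\dagger$ is complete. If $S\dashrightarrow S^\dagger$ were undefined at a point, then by Zariski's Main Theorem the inverse map would contract a curve to that point. We have just excluded this, so $S\to S^\dagger$ is a morphism. If it contracted $\Gamma$, then the functions on an affine neighborhood of the image point would be regular along $\Gamma$. This contradicts Lemma \ref{functions}. Hence we may take $\OO=\OO_{S,\Gamma}$ in the previous paragraph.
\smallskip

\noindent $\bullet$ With this choice, $R'=\OO[z]$. We have $R'\subset K[z]$, and we have seen that the inverse image of $\Gamma$ in $X^+$ defines a height one prime of $R'$. The coefficients of an element of $R'$ therefore have no pole along $\Gamma$. This shows that $R'\subset\OO[z]$.

Conversely, let $\mathfrak p$ be any height one prime of $R'$, and let $T$ be the corresponding prime divisor on $X$. Suppose that $T\subset X\setminus X^+$. Then $T$ is invariant, so $\mathfrak p$ is a graded ideal. By (2), $\mathfrak p\cap\OO=0$. Hence $\mathfrak p$ is contained in the ideal of $S^\dagger$. Since $f$ is an isomorphism near the generic point of $S$, it follows that $T$ contains $S$, which is absurd. Thus $T$ meets $X^+$. Its valuation is non-negative on $\OO$, so $T$ dominates either $S$ or $\Gamma$. In both cases the functions $z_i$ are regular at the generic point of $T$. Since $R'$ is normal, we conclude that $z_i\in R'$.
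\smallskip

The local ring of $X$ at the generic point of $\Gamma$ is a localization of $\OO[z]=R'$ at a prime ideal. It is therefore a local ring of $X^\dagger$, and the proposition follows.
\end{proof}

\section{The blow-up of $\PP^3$ at eleven points}\label{sec-three}

In this section, we embed the plane of Notation \ref{surface} in $\PP^3$ and let $X$ be the blow-up of $\PP^3$ at $p_1,\dots,p_{11}$. The strict transform of the plane is the surface $S$.

\begin{notation}
Let $H$ be the pull-back of the hyperplane class and let $E_i$ be the exceptional divisors. Set $E=E_1+\dots+E_{10}$, $E'=E_{11}$ and $e=e_{11}=S\cap E'$. The class of $S$ is $H-E-E'$. Define
\begin{eqnarray*}
Q&=&3H-E,\\
Q'&=&3H-E-E',\\
P&=&10H-3E\ =\ H+3Q,\\
P'&=&11H-3E-3E'\ =\ 2H+3Q',\\
R&=&21H-7E-E'\ =\ 6Q+Q'\ =\ S+2P.
\end{eqnarray*}
Let $\mathcal T$ be the closed cone spanned by $H,Q$ and $Q'$. It consists of the classes
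$$D=dH-mE-m'E'\qquad\text{with}\qquad 0\leq m'\leq m\leq d/3.$$
For such a class, set $\nu=10m-3d$.
\end{notation}

\begin{lemma}\label{onlycurve}
We have $\BB(Q')\subset\Gamma$ and $\BB(Q)\subset\Gamma\cup E'$. A class in $\mathcal T$ has non-negative degree on every irreducible curve other than $\Gamma$. The classes $P$ and $P'$ are nef.
\end{lemma}

\begin{proof}
The ideal sheaf of $\Gamma$ in $\PP^3$ is generated by cubics. At each $p_i$, the differentials of these cubics cut out the tangent line of $\Gamma$. Hence $|Q'|$ has no base points away from $\Gamma$. Since $Q=Q'+E'$ and $Q$ is trivial on $E'$, the next two assertions follow. The last one holds because $P\cdot\Gamma=P'\cdot\Gamma=0$.
\end{proof}

We now determine the base loci in $\mathcal T$. As in \cite{chencoskun}, explicit effective divisors give the upper bounds and negative curves give the lower bounds. In the last chamber, the lower bound requires the multiplicity estimate of Lemma \ref{multiplicity}.

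\begin{theorem}\label{chambers}
Let $D=dH-mE-m'E'$ be a rational class in $\mathcal T$.
\begin{enumerate}
\item If $\nu\leq -m'$, then $D$ lies in the cone spanned by $H,P$ and $P'$, and $\BB_-(D)$ is empty.
\smallskip

\item If $-m'<\nu\leq m'$, then $D$ lies in the cone spanned by $P,P'$ and $Q'$, and $\BB_-(D)=\Gamma$.
\smallskip

\item If $m'<\nu\leq 7m'$, then $D$ lies in the cone spanned by $P,Q'$ and $R$, and $\BB_-(D)=\Gamma\cup e$.
\smallskip

\item If $7m'<\nu$, then $D$ lies in the cone spanned by $P,R$ and $Q$, and $\BB_-(D)=\Gamma\cup E'$.
\end{enumerate}
In the relative interior of each of the four chambers, $\BB(D)=\BB_-(D)$.
\end{theorem}

\begin{proof}
The three walls $\nu=-m'$, $\nu=m'$ and $\nu=7m'$ join $P$ to $P'$, $Q'$ and $R$, respectively. This gives the stated generators. From $R=6Q+Q'$ we get $\BB_-(R)\subset\Gamma\cup E'$. From $R=S+2P$ we get $\BB_-(R)\subset S$. Hence $\BB_-(R)\subset\Gamma\cup e$. Together with Lemma \ref{onlycurve}, this shows that $\BB_-(D)$ is contained in the stated locus in each case.
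\smallskip

For the reverse inclusions, let $Z$ be an effective $\QQ$-divisor of class $D$.
\smallskip

\noindent $\bullet$ The curve $\Gamma$. Since $D\cdot\Gamma=-\nu-m'$, the support of $Z$ contains $\Gamma$ if $\nu>-m'$.
\smallskip

\noindent $\bullet$ The curve $e$. On $S$ we have $\Gamma^2=-2$ and $\Gamma\cdot e=1$. Hence $\Gamma+2e$ has non-negative intersection with every irreducible curve on $S$ other than $e$. If the support of $Z$ does not contain $e$, then $Z|_S$ is an effective divisor that does not contain $e$. Therefore,
$$0\leq D\cdot(\Gamma+2e)=m'-\nu.$$
Thus the support of $Z$ contains $e$ if $\nu>m'$.
\smallskip

\noindent $\bullet$ The divisor $E'$. Let $\beta:X\to Y$ be the contraction of $E'$. Then $Z=\beta^*Z_Y-m'E'$, where $Z_Y$ is effective of class $dH-mE$. On $Y$, the curve $\Gamma$ is the complete intersection of the strict transforms of the plane and of a smooth cubic surface. Its conormal bundle is therefore the direct sum of line bundles of degrees $7$ and $1$. Since $Z_Y\cdot\Gamma=-\nu$, Lemma \ref{multiplicity} gives $\mult_{p_{11}}Z_Y\geq\nu/7$. Thus the support of $Z$ contains $E'$ if $\nu>7m'$.
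\smallskip

Fix an ample class $A$ in the span of $H,E$ and $E'$. The three arguments apply to every class in this span, and the three strict inequalities persist when we add a small multiple of $A$. Hence the loci lie in $\BB_-(D)$. Finally, $\BB_-(D)\subset\BB(D)\subset\BB_-(D-\epsilon A)$ for rational $\epsilon>0$. In the relative interior of a chamber, the two outer terms agree when $\epsilon$ is small.
\end{proof}

The next theorem shows that no movable curve detects the wall between the third and fourth chambers.

\begin{theorem}\label{threefold}
Let $f:X\dashrightarrow X^\dagger$ be any small modification.
\begin{enumerate}
\item The map $f$ is an isomorphism near the generic point of $\Gamma$.
\smallskip

\item If $D$ is a $\QQ$-divisor with class in $\mathcal T$ and $D^\dagger$ is $\QQ$-Cartier, then $D^\dagger\cdot C^\dagger\geq 0$ for every $2$-movable curve $C^\dagger$.
\end{enumerate}
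Consequently,
$$\Mov_2(X)^\vee\cap\mathcal T=\mathcal T,\qquad\text{whereas}\qquad \Amp^2(X)\cap\mathcal T=\{D\in\mathcal T\ |\ \nu\leq 7m'\}.$$
In particular, $\Amp^2(X)\neq\Mov_2(X)^\vee$.
\end{theorem}

\begin{proof}
Choose a point $o\in\PP^3$ off the plane. Let $\CC^*$ act by scaling the equation of the plane, fixing $o$ and every point of the plane. The action lifts to $X$. Projection from $o$ identifies $\PP^3\setminus\{o\}$ with the total space of $\OO_{\PP^2}(1)$. Let $X^+$ be the complement in $X$ of the strict transforms of the eleven lines $\overline{op_i}$. Then $X^+$ is the total space of $\OO_S(\ell-e_1-\dots-e_{11})$, and $X\setminus X^+$ contains no divisor. Since $S$ is a divisor, $f$ is an isomorphism near its generic point. Part (1) now follows from Proposition \ref{survive}.

By Lemma \ref{onlycurve} and Part (1), $f$ collapses no curve on which $D$ is negative. We may assume that $C^\dagger=f_*C$ with $C\neq\Gamma$. Lemmas \ref{negativity} and \ref{onlycurve} give $D^\dagger\cdot C^\dagger\geq D\cdot C\geq 0$. This proves Part (2).

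It remains to compute $\Amp^2(X)\cap\mathcal T$. If $D$ is rational and $\nu\leq 7m'$, then $\dim\BB(D+A)\leq 1$ for every ample $\QQ$-divisor $A$ by Theorem \ref{chambers}. Hence $D\in\Amp^2(X)$. If $\nu>7m'$, then the multiplicity estimate in the proof of that theorem applies to every rational class near $D$ in $N^1(X)_{\mathbb R}$. All these classes have $E'$ in their stable base locus, so $D\notin\Amp^2(X)$.
\end{proof}

\begin{remark}
The anticanonical class $-K_X=2H+2S$ is big. Let $T$ be the strict transform of a smooth cubic surface containing $\Gamma$. Then $S+T$ is an anticanonical divisor with simple normal crossings.
\end{remark}

\begin{remark}
The proof of Proposition \ref{survive} uses that $X^\dagger$ is an algebraic variety. Indeed, $\Gamma$ has negative normal bundle, so it can be contracted in the category of complex spaces. We make no claim about versions of (\ref{duality}) that admit such spaces.
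\end{remark}

\section{Rational varieties of arbitrary dimension}\label{sec-rational}

The argument of \S\ref{sec-three} uses that $S$ is a divisor. In higher dimensions, we instead arrange for $S$ to move under automorphisms. Throughout this section, $n\geq 3$ and $1<k<n$.

\begin{notation}
Let $S_0$ be the blow-up of $\PP^2$ at $p_1,\dots,p_{10}$. On $S_0$, the curve $\Gamma$ is anticanonical and $\Gamma^2=-1$. The divisor $M=\ell+4\Gamma$ is big, $|M|$ has no base points away from $\Gamma$, and $M\cdot\Gamma=-1$.

Let $\pi:Y\to S_0$ be the $\PP^{n-2}$-bundle of one-dimensional quotients of $\OO(M)\oplus\OO^{\oplus(n-2)}$, and let $L$ be its tautological class. The summands give homogeneous coordinates
$$z_0\in H^0(Y,L-\pi^*M),\qquad z_1,\dots,z_{n-2}\in H^0(Y,L)$$
on the fibers. Let $Z_i$ be the divisor of $z_i$. Then $Y\setminus Z_0$ is the total space of $\OO(M)^{\oplus(n-2)}$. We identify $S_0$ with its zero section. Set
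$$\Lambda=\pi^{-1}(p_{11})\cap Z_1\cap\dots\cap Z_{k-1}.$$
This is a smooth subvariety of codimension $k+1$ that meets $\Gamma$ only at $p_{11}$. Let $\beta:X\to Y$ be the blow-up along $\Lambda$, let $G$ be the exceptional divisor, and set $D=\beta^*L$.
\end{notation}

\begin{theorem}\label{rational}
The smooth, rational, projective $n$-fold $X$ has the following properties.
\begin{enumerate}
\item The divisor $D$ is big and $D\notin\Amp^k(X)$.
\smallskip

\item For every small modification $X\dashrightarrow X^\dagger$ on which $D^\dagger$ is $\QQ$-Cartier, and for every $k$-movable curve $C^\dagger$, we have $D^\dagger\cdot C^\dagger\geq 0$.
\smallskip

\item The class $-K_X$ is big and is represented by a reduced divisor with simple normal crossings.
\end{enumerate}
In particular, $\Amp^k(X)\neq\Mov_k(X)^\vee$.
\end{theorem}

\begin{proof}
The sections $z_1,\dots,z_{n-2}$ and $sz_0$, for $s\in H^0(S_0,M)$, have no common zeros away from $\Gamma$. Moreover, $L\cdot\Gamma=M\cdot\Gamma=-1$. Hence $\Gamma$ is the only irreducible curve on which $L$ is negative, and $D\notin\Amp^k(X)$ by Proposition \ref{criterion}. Since $L$ is $\pi$-ample and $M$ is big, $L+j\pi^*M$ is big for large $j$. Therefore, $(j+1)L\sim L+j\pi^*M+jZ_0$ is big. This proves (1).
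\smallskip

By Proposition \ref{criterion}, Part (2) will follow once we show that every small modification $f$ is an isomorphism near the generic point of $\Gamma$. We check the hypotheses of Proposition \ref{survive}.

Let $\CC^*$ act on $Y$ by scaling $z_1,\dots,z_{n-2}$. This action preserves $\Lambda$, so it lifts to $X$. Let $u,v$ be local coordinates on $S_0$ at $p_{11}$ such that $\Gamma$ is defined by $u=0$. Locally on $Y\setminus Z_0$, the ideal of $\Lambda$ is $(u,v,z_1/z_0,\dots,z_{k-1}/z_0)$. Let $X^+$ be the complement in $X$ of $\beta^{-1}(Z_0)$ and of the strict transform of $\pi^{-1}(p_{11})$. Near $G$, it is the union of the two charts of the blow-up where this ideal is generated by $u$ or by $v$. Hence $X^+$ is the total space of
$$\OO_S(M-e_{11})^{\oplus(k-1)}\oplus\OO_S(M)^{\oplus(n-k-1)},$$
where $M$ also denotes the pull-back to $S$. The only prime divisor in $X\setminus X^+$ is $\beta^{-1}(Z_0)$, and it dominates $S$.

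Next, choose a non-zero section $s\in H^0(S_0,M)$. Since $M\cdot\Gamma<0$, it vanishes at $p_{11}$. The group $\CC^{n-2}$ acts on $Y$ by
$$z_i\mapsto z_i+t_i\,s\,z_0,\qquad 1\leq i\leq n-2.$$
It acts trivially on $\pi^{-1}(p_{11})$, so the action lifts to $X$. The translates of $S$ sweep out a dense subset of $X$. Thus some translate meets the open set where $f$ is a local isomorphism. This set is invariant by Lemma \ref{equivariant}, so $S$ meets it as well. Proposition \ref{survive} now applies, and (2) follows.
\smallskip

The divisor $Z_0+\dots+Z_{n-2}+\pi^{-1}(\Gamma)$ is anticanonical on $Y$ and has simple normal crossings. The center $\Lambda$ has normal crossings with it and lies on exactly $k$ of its components. Since $K_X=\beta^*K_Y+kG$, its strict transform is anticanonical on $X$ and has simple normal crossings. One of the components of this strict transform is
$$\beta^*Z_1-G\ \sim_\QQ\ \frac34D+\frac14\beta^*(Z_0+\pi^*\ell)+(\beta^*\pi^*\Gamma-G).$$
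The first term is big and the other two are effective. Hence $-K_X$ is big.
\end{proof}

\begin{remark}
Let $\Delta$ be the divisor in Part (3). Then $(X,\Delta)$ is log canonical and $K_X+\Delta\sim0$. Hence, for each $1<k<n$, Proposition \ref{klt} is false for log canonical pairs, even if $X$ is smooth and $\Delta$ is big.
\end{remark}

\section{Irregular varieties}\label{sec-irregular}

In this section, we consider only $\QQ$-factorial small modifications, as in Payne's question. On an irregular variety, the Albanese map then takes the place of the group action.

\begin{lemma}\label{albanese}
Let $f:X\dashrightarrow X^\dagger$ be a $\QQ$-factorial small modification. Every curve collapsed by $f$ is contracted by the Albanese map of $X$.
\end{lemma}

\begin{proof}
Let $B$ be the normalization of an irreducible curve in $W$ that is contracted by $q$. Let $N$ be a divisor whose class lies in $\Pic^0(X)$. By (\ref{trivial}), $p^*N=q^*N^\dagger$. A multiple of $N^\dagger$ is Cartier, so the pull-back of $\OO_X(N)$ to $B$ is torsion. The image of $\Pic^0(X)\to\Pic^0(B)$ is thus a complex abelian variety all of whose points are torsion. Hence it is zero. Dually, $B$ maps to a point of the Albanese variety.
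\end{proof}

\begin{theorem}\label{irregular}
Let $X_0$ be a smooth projective variety of dimension $n\geq 3$ with $H^0(X_0,\Omega^1_{X_0})\neq 0$, and let $1<k<n$. Then there is a sequence of blow-ups along smooth centers $X\to X_0$ such that $\Amp^k(X)\neq\Mov_k(X)^\vee$.
\end{theorem}

\begin{proof}
Let $H$ be a very ample divisor on $X_0$. Let $\Gamma$ now denote the smooth curve cut out by $n-1$ general members of $|H|$. The Albanese map of $X_0$ is not constant, so the pull-back of an ample divisor under it has positive intersection with $H^{n-1}$. Hence this map does not contract $\Gamma$.

Let $Y$ be the blow-up of $X_0$ at $r>H^n$ distinct points of $\Gamma$, with exceptional divisors $E_1,\dots,E_r$. Set $L=H-E_1-\dots-E_r$. The strict transforms of the $n-1$ chosen divisors have class $L$, and their intersection is the strict transform of $\Gamma$. The degree of $L$ on this curve is $H^n-r<0$. Hence it is the only irreducible curve on which $L$ is negative.

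Let $\Lambda\subset Y$ be a general complete intersection of $k+1$ very ample divisors through a point of $\Gamma$, and let $\beta:X\to Y$ be the blow-up along $\Lambda$. By Lemma \ref{albanese}, no $\QQ$-factorial small modification of $X$ collapses the strict transform of $\Gamma$. By Proposition \ref{criterion}, the class $\beta^*L$ lies in $\Mov_k(X)^\vee$ and not in $\Amp^k(X)$.
\end{proof}

\begin{thebibliography}{ELMNP}

\bibitem[BCHM]{bchm} C. Birkar, P. Cascini, C. D. Hacon and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP]{bdpp} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BDPS]{bdps} M. C. Brambilla, O. Dumitrescu, E. Postinghel and L. J. Santana S\'anchez, \emph{Duality and polyhedrality of cones for Mori dream spaces}, arXiv preprint (2023).

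\bibitem[CC]{chencoskun} D. Chen and I. Coskun, \emph{Stable base locus decompositions of Kontsevich moduli spaces}, arXiv:0902.1785.

\bibitem[Ch]{choi} S. R. Choi, \emph{Duality of the cones of divisors and curves}, Math. Res. Lett. \textbf{19} (2012), 403--416.

\bibitem[ELMNP]{elmnp} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[Ha]{hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Ka]{kaup} W. Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. \textbf{160} (1965), 72--92.

\bibitem[Kl]{kleiman} S. L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem[KM]{km} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

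\bibitem[Le]{lehmann} B. Lehmann, \emph{The movable cone via intersections}, arXiv preprint (2011).

\bibitem[Pa]{payne} S. Payne, \emph{Stable base loci, movable curves, and small modifications, for toric varieties}, Math. Z. \textbf{253} (2006), 421--431.

\bibitem[Su]{sumihiro} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Za]{zariski} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
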